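\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\al}{\mathrm{al}}
\newcommand{\ps}{P_{\mathrm{succ}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Optimal Constants for the\\ Single-Serving Channel Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How far can the number of bits sent by one use of a channel, with
maximal error $\ve$, lie below the meta-converse at error
$\ve-\delta$? For classical channels and $\ve<1/2$, we show that the
worst-case answer is exactly $\log(1/(2\delta))$. We find the optimal
constant in this type of bound for every $\ve$, and for $\ve\le 1/2$ we
come within one bit of it on all quantum channels. For the average
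error, we show that the meta-converse determines the best success
probability of a quantum channel, with or without entanglement, up to a
factor $0.597$ that does not depend on the dimension.
\end{abstract}

\section{Introduction}

When a channel is used many times, a few bits more or less in a coding
theorem do not affect the rate. When it is used once, they can be the
whole capacity. Let $C^\ve$ be the number of bits that a single use can
carry if \emph{every} message must be decoded with error at most $\ve$.
Renner, Wolf, and Wullschleger~\cite{RWW} bounded $C^\ve$ by smooth
entropies. With $\delta=\ve-\ve'-\ve''>0$, the lower bound of their
main theorem is
\begin{equation}\label{rww}
C^\ve\ge\max_{P_X}\big(H_{\min}^{\ve'}(X)-H_{\max}^{\ve''}(X|Y)\big)
-\log\frac{4\ve}{\delta^2}\ .
\end{equation}
They also asked for a version for quantum channels.

How much of the last term is necessary? Consider two inputs whose output
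distributions agree on a region of probability $w$ and are disjoint
elsewhere. A decoder that awards the region to one message has maximal
error $w$, and a decoder that tosses a coin has maximal error $w/2$.
Greedy code constructions behave like the first decoder. Random codes
behave like the second, but only on average over the messages, and
discarding the bad messages costs more than the coin has gained.

We show that the conflicts can be shared fairly among all messages at
once. The last term of~\eqref{rww} can then be replaced by
\[
\log\frac{1}{c(\ve)\,\delta}\ ,\quad\text{where}\quad
c(\ve)=\max\Big\{2,\frac1{1-\ve}\Big\}\ ,
\]
which saves at least $\log(8\ve/\delta)\ge3$ bits. The same holds with
the entropies replaced by the meta-converse $\log N^{\ve'}$, the
standard upper bound on $C^{\ve'}$. That is, every classical channel
satisfies
\begin{equation}\label{main}
\log N^{\ve'}-\log\frac{1}{c(\ve)(\ve-\ve')}\le C^\ve\le\log N^\ve .
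\end{equation}
The constant $c(\ve)$ is optimal for every $\ve\in(0,1)$. If
$\ve<1/2$, it is optimal even for each single value of $\ve'$.

For quantum channels we prove~\eqref{main} with the optimal constant if
$\ve'=0$ or if the channel is irreducibly covariant, and with the
constant $1$ in general. Finally, we treat the average error, for which
we remove the dimension from the known multiplicative approximations.

\section{Notation and Previous Work}

\subsection{Codes and Smooth Entropies}

A \emph{channel} maps each $x$ of a finite alphabet to a density
operator $W_x$ on a finite-dimensional space. (If the input is quantum,
any finite set of input states can serve as the alphabet.) It is
\emph{classical} if all $W_x$ are diagonal, with entries
$P_{Y|X}(y|x)$. Throughout, $0<\ve<1$ and $\tau=1-\ve$, and $\log$ is
binary.

A \emph{code} consists of inputs $x_1,\dots,x_M$, not necessarily
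distinct, and a \emph{decoder}, i.e., operators $\Lambda_m\ge0$ with
$\sum_m\Lambda_m\le\id$. Let $M^\ve$ be the largest $M$ for which
$\Tr W_{x_m}\Lambda_m\ge\tau$ can hold for all $m$, and let
$C^\ve=\log M^\ve$. As in~\cite{PPV}, classical decoders may thus be
randomized. Deterministic ones are treated in Section~\ref{sec:comm}.

The smooth entropies of~\cite{RW} are
\begin{align*}
H^\ve_{\min}(X)&=\max_{\mathcal E}\min_x\,(-\log P_{X\mathcal E}(x))\ ,\\
H^\ve_{\max}(X|Y)&=\min_{\mathcal E}\max_y\log|\{x:P_{XY\mathcal E}(x,y)>0\}|\ ,
\end{align*}
where $\mathcal E$ ranges over events of probability at least $1-\ve$.

\subsection{Packings and the Meta-Converse}

A \emph{test} is an operator $T$ with $0\le T\le\id$.

\begin{definition}
A \emph{packing} is a finite family of inputs $x_i$, tests $T_i$, and
weights $\nu_i>0$ with $\sum_i\nu_iT_i\le\id$. With
$s_i=\Tr W_{x_i}T_i$, its \emph{size} is $k=\sum_i\nu_i$, its
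\emph{error} is $1-\sum_i\nu_is_i/k$, and its \emph{value} is
$\sum_i\nu_i(s_i-\tau)$. It is \emph{aligned} if each $T_i$ commutes
with $W_{x_i}$.
\end{definition}

Let $N^{\ve'}$ be the supremum of the sizes of packings with error at
most $\ve'$. A code is a packing with unit weights, so
$M^\ve\le N^\ve$. This is the meta-converse~\cite{PPV,Mat,WR,MW},
usually written as a hypothesis-testing divergence optimized over the
input distribution and a reference output state. Let $K^\ve$ and
$K^\ve_\al$ be the suprema of the values of all packings and of the
aligned ones, respectively. Then
\begin{equation}\label{KN}
K^\ve=\sup_{0\le\ve'<\ve}(\ve-\ve')N^{\ve'}\ ,
\end{equation}
so the lower bound in~\eqref{main}, for all $\ve'$ together, says that
$M^\ve\ge c(\ve)K^\ve$.

A channel is \emph{irreducibly covariant} if the set $\{W_x\}$ is
invariant under conjugation by an irreducible finite group of
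unitaries.

\begin{lemma}\label{lem:pack}
Every packing can be turned into one whose tests are projections,
keeping size, error, and alignment. Packings with error $0$ are
aligned. For classical and for irreducibly covariant channels,
$K^\ve_\al=K^\ve$.
\end{lemma}

\begin{proof}
Write $T_i$ as a convex combination of spectral projections of $T_i$
(possibly including $0$), and split $\nu_i$ accordingly. If $s_i=1$,
then $T_iW_{x_i}=W_{x_i}=W_{x_i}T_i$. For a classical channel, replace
each test by its diagonal. For a covariant channel in dimension $d$,
replace $T_i$ by its diagonal in an eigenbasis of $W_{x_i}$, which
keeps $s_i$ and $\Tr T_i$. Then spread $\nu_i$ evenly over all
conjugates of the pair $(W_{x_i},T_i)$. By Schur's lemma, the weighted
sum of the new tests is $(\sum_i\nu_i\Tr T_i/d)\,\id\le\id$.
\end{proof}

\subsection{Known Bounds}

We compare bounds by the \emph{gap} that they guarantee between
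$\log N^{\ve-\delta}$ and the capacity at error $\ve$. (On individual
channels, the cited bounds can do better than this guarantee.)

For classical channels and the \emph{average} error, the
dependence-testing bound of Polyanskiy, Poor, and Verd\'u~\cite{PPV}
gives the gap $\log(1/(2\delta))$, and Barman and Fawzi~\cite{BF} found
the optimal trade-off. For the maximal error, the greedy bounds of
Feinstein~\cite{Fei} and of~\cite{PPV} lack the factor $2$, and
expurgating an average-error code leads to a term $2\log(1/\delta)$, as
in~\eqref{rww}.

For quantum channels, Wang and Renner~\cite{WR} obtained the gap
$\log(4\ve/\delta^2)$ for the average error. The bounds of Beigi and
Gohari~\cite{BG} and of Cheng~\cite{Cheng} lower it to
$\log(1/\delta)$. For the maximal error, expurgation turns this into
$\log(4\ve/\delta^2)$ again. If all tests are equally reliable, one can
expurgate with respect to the interference term of~\cite{Cheng} alone,
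but this still loses a constant factor.

Barman and Fawzi also showed that, for classical channels, the best
average success probability is at least $1-1/e$ times the
meta-converse, and that this factor is optimal. The known factor for
quantum outputs depends on the dimension~\cite{FSS}. With entanglement,
Oufkir and Berta~\cite{OB} obtained $1-1/e$ for measurement channels
and a dimension-dependent factor in general.

\section{Decodable Lists}

In this section we fix finitely many states $\rho_i$, tests $T_i$, and
weights $\nu_i>0$ with $\sum_i\nu_iT_i\le\id$. We put
$R_{ij}=\Tr T_i\rho_j$ and $s_i=R_{ii}$, and we fix targets
$0<\tau_i<s_i$. A list $i_1,\dots,i_M$ of indices, with repetitions
allowed, is \emph{decodable} if some decoder achieves
$\Tr\rho_{i_m}\Lambda_m\ge\tau_{i_m}$ for all $m$. Within a list, we
abbreviate the subscript $i_m$ to $m$.

We use the decoder of Beigi and Tomamichel~\cite{BT} (see
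also~\cite{CL}). For operators $A_m\ge0$ with sum $S$, it is
$\Lambda_m=J_S(A_m)$, where, on the support of $S$,
\[
J_S(A)=\int_0^\infty(S+r)^{-1}A\,(S+r)^{-1}dr\ .
\]
The $\Lambda_m$ add up to the projection onto that support. With
$f(x)=x\ln x$, let
\[
\Delta(A,B)=\Tr\big[f(A+B)-f(A)-f(B)\big]\ .
\]
The first bound below is a variant of the collision bound
of~\cite{BG}. The last one uses the Nussbaum--Szko{\l}a
distributions~\cite{NS}; related estimates appear in~\cite{CHR}.

\begin{lemma}\label{lem:dec}
For all $A,B\ge0$ and all tests $T$, we have
\begin{gather}
(\Tr AT)^2\le\Tr[A\,J_{A+B}(A)]\,\Tr[(A+B)T]\ ,\label{coll}\\
4\ln2\ \Tr[A\,J_{A+B}(B)]\le\Delta(A,B)\ ,\label{low}\\
\Delta(A,B)\le2\ln2\ \Tr\big[\sqrt A\sqrt B\big]\ .\label{up}
\end{gather}
\end{lemma}

\begin{proof}
Restrict to the support of $S=A+B$. By continuity, we may assume
$A,B>0$. In an eigenbasis of $S$, the map $J_S$ multiplies the entry
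belonging to the eigenvalues $a$ and $b$ by
\begin{equation}\label{kernel}
\int_0^1\frac{dw}{wa+(1-w)b}\ge\frac2{a+b}\ .
\end{equation}
Cauchy--Schwarz gives $(\Tr AT)^2\le\Tr[AJ_S(A)]\Tr[ST^2]$, and
\eqref{coll} follows from $T^2\le T$.

For~\eqref{low}, let
$\phi(\theta)=\Tr[A\,J_{\theta A+(1-\theta)B}(B)]$. The mixed
derivative $\partial_a\partial_b\Tr f(aA+bB)$ equals
$\Tr[AJ_{aA+bB}(B)]$, which is homogeneous of degree $-1$ in $(a,b)$.
Integrating it over the unit square gives
\begin{equation}\label{phi}
\Delta(A,B)=\int_0^1\frac{\phi(\theta)\,d\theta}{\max\{\theta,1-\theta\}}\ .
\end{equation}
On operators with the Hilbert--Schmidt inner product, define the
positive definite map $\mathcal A_w(X)=wAX+(1-w)XA$, and $\mathcal B_w$
likewise. Since $\mathcal A_w(\id)=A$ and $\mathcal B_w(\id)=B$, the
integral in~\eqref{kernel} yields
\[
\phi(\theta)=\int_0^1\big\langle\id,
(\theta\mathcal B_w^{-1}+(1-\theta)\mathcal A_w^{-1})^{-1}\id\big\rangle\,dw\ .
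\]
Inversion is operator convex, so $\phi$ is convex. The weight
in~\eqref{phi} is symmetric about $1/2$ and has mass $2\ln2$. Hence
$\Delta(A,B)\ge2\ln2\ \phi(1/2)$, which is~\eqref{low}.

For~\eqref{up}, let $\mathcal D(X)=AX+XB$. The projections
$|v\rangle\langle v|$ onto an eigenbasis of $S$ are orthonormal, and
their sum is $\id$. The compression of $\mathcal D$ to their span is
diagonal, with the eigenvalues of $S$. As $f$ is operator convex, the
operator Jensen inequality~\cite{Bha} gives
\[
\Tr f(S)\le\langle\id,f(\mathcal D)\id\rangle
=\sum_{i,j}|\langle u_i|v_j\rangle|^2f(a_i+b_j)\ ,
\]
where $(a_i,u_i)$ and $(b_j,v_j)$ are the eigenpairs of $A$ and $B$.
So $\Delta(A,B)\le\sum_{i,j}|\langle u_i|v_j\rangle|^2\Delta(a_i,b_j)$.
Finally, $\Delta(a,b)\le2\ln2\,\sqrt{ab}$ for scalars. This is the
standard bound $2\sqrt{p(1-p)}$ on the binary entropy in
bits~\cite{Top}.
\end{proof}

We select codewords by local search, in the spirit of Lov\'asz's
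partition argument~\cite{Lov}. For a real function $\Phi$ on multisets
of indices, write $\partial(i|C)=\Phi(C+i)-\Phi(C)$.

\begin{lemma}\label{lem:sel}
Let $\kappa,\pi_i,b_i>0$, and suppose that
$\sum_i\pi_i\partial(i|C)\le\kappa|C|$ for all $C$. Then there is a $C$
with $|C|\ge\sum_i\pi_ib_i/\kappa$ and $\partial(i|C-i)\le b_i$ for all
$i\in C$.
\end{lemma}

\begin{proof}
Let $L=\lceil\sum_i\pi_ib_i/\kappa\rceil$, and let $C$ maximize
$\sum_{i\in C}b_i-\Phi(C)$ subject to $|C|\le L$. Removing an element
does not help, so $\partial(i|C-i)\le b_i$ for $i\in C$. If $|C|<L$,
adding one does not help either. Then $\partial(i|C)\ge b_i$ for all
$i$, so $\kappa|C|\ge\sum_i\pi_ib_i$, a contradiction.
\end{proof}

The packing condition gives $\sum_i\nu_iR_{ij}\le1$, which bounds the
conflicts in one direction only. Rescaling the states controls the
other direction. Similar Perron--Frobenius weights are used in wireless
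power control~\cite{Zan}.

\begin{lemma}\label{lem:wt}
If $\sum_i\nu_iT_i\le\theta\id$ with $\theta<1$, there are
$\lambda_i>0$ such that $\pi_i=\nu_i/\lambda_i$ satisfies
\begin{equation}\label{wt}
\sum_i\pi_iR_{ji}\le1/\lambda_j\quad\text{for all }j\ .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $E_{ji}=R_{ji}\nu_i$ has norm at most $\theta$ on
$\ell^1(\nu)$. So $\gamma=\sum_{n\ge0}E^n(1,\dots,1)$ is finite and
positive, and $E\gamma\le\gamma$. Take $\lambda_i=1/\gamma_i$.
\end{proof}

In the next two proofs we multiply all $\nu_i$ by some $\theta<1$ and
use these $\lambda_i$ and $\pi_i$. Nothing is lost, because list
lengths are integers and $\theta$ can be arbitrarily close to $1$.

\begin{theorem}\label{thm:A}
There is a decodable list of length at least $\sum_i\nu_it_i$, where
$t_i=s_i(s_i-\tau_i)/\tau_i$.
\end{theorem}

\begin{proof}
Let $Q_{ij}=(\lambda_iR_{ij}+\lambda_jR_{ji})/2$, and let $\Phi(C)$ be
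the sum of $Q$ over the unordered pairs of positions in $C$.
By~\eqref{wt},
\begin{equation}\label{Q}
\sum_i\pi_iQ_{ij}=\frac12\sum_i\nu_iR_{ij}
+\frac{\lambda_j}2\sum_i\pi_iR_{ji}\le1\ .
\end{equation}
Lemma~\ref{lem:sel}, with $\kappa=1$ and $b_i=\theta\lambda_it_i$,
gives a list of length at least $\theta\sum_i\nu_it_i$ in which
$\sum_{n\ne m}Q_{mn}\le\theta\lambda_mt_m$ for all $m$.

Let $D_{mn}=R_{mn}/t_m$ for $m\ne n$, and $D_{mm}=0$. The spectral
radius $\beta$ of $D$ is an eigenvalue with an eigenvector $u\ge0$, and
\[
\beta\sum_m\lambda_mt_mu_m^2=\sum_{m\ne n}Q_{mn}u_mu_n
\le\theta\sum_m\lambda_mt_mu_m^2\ .
\]
So $\beta<1$, and $z=\sum_{n\ge0}D^n(1,\dots,1)$ is positive with
$Dz\le z$. Decode with $A_m=z_m\rho_m$. By~\eqref{coll},
\[
\Tr\rho_m\Lambda_m\ge\frac{s_m^2}{s_m+\sum_{n\ne m}R_{mn}z_n/z_m}
\ge\frac{s_m^2}{s_m+t_m}\ ,
\]
and the right-hand side equals $\tau_m$.
\end{proof}

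To gain the factor $2$, we replace the sum over pairs by an entropy.

\begin{theorem}\label{thm:B}
If $s_i=1$ for all $i$, there is a decodable list of length at least
$2\sum_i\nu_i(1-\tau_i)$.
\end{theorem}

\begin{proof}
Let $S_C=\sum_{j\in C}\lambda_j\rho_j$ and
\[
\Phi(C)=\frac1{4\ln2}\Big(\Tr f(S_C)-\sum_{j\in C}\Tr f(\lambda_j\rho_j)\Big)\ ,
\]
so that $\partial(i|C)=\Delta(\lambda_i\rho_i,S_C)/(4\ln2)$. Put
$Z=\sum_i\nu_i\lambda_i^{-1/2}\sqrt{\rho_i}$. By~\eqref{up},
\begin{align*}
2\sum_i\pi_i\partial(i|C)&\le\Tr\big[Z\sqrt{S_C}\big]\le\Tr\sqrt{ZS_CZ}\\
&\le\sum_{j\in C}\sqrt{\lambda_j}\,\|Z\sqrt{\rho_j}\|_1\ .
\end{align*}
The last step is the triangle inequality for the trace norm of the
block row $(Z\sqrt{\lambda_j\rho_j})_{j\in C}$.

Since $s_i=1$, we have $T_i\sqrt{\rho_i}=\sqrt{\rho_i}$. Thus $Z=F^*G$
for the block columns $F=(\sqrt{\nu_i}\,T_i)_i$ and
$G=(\sqrt{\pi_i\rho_i})_i$. As $F^*F\le\id$, we get
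$Z^2=G^*FF^*G\le\sum_i\pi_i\rho_i$. By H\"older's inequality
and~\eqref{wt},
\[
\|Z\sqrt{\rho_j}\|_1^2=\|ZT_j\sqrt{\rho_j}\|_1^2\le\Tr Z^2T_j\le1/\lambda_j\ .
\]
Hence Lemma~\ref{lem:sel} applies with $\kappa=1/2$. For
$b_i=\lambda_i(1-\tau_i)$ it gives a list $C$ of the required length.
Decode with $A_m=\lambda_m\rho_m$. By~\eqref{low},
\begin{align*}
\lambda_m(1-\Tr\rho_m\Lambda_m)&=\Tr[A_mJ_{S_C}(S_C-A_m)]\\
&\le\partial(i_m|C-i_m)\le\lambda_m(1-\tau_m)\ ,
\end{align*}
so the list is decodable.
\end{proof}

\section{Communication}\label{sec:comm}

We now turn decodable lists into codes. Together with~\eqref{KN} and
Lemma~\ref{lem:pack}, the next theorem gives every case
of~\eqref{main} claimed in the introduction. Its last inequality shows
that the constant $2$ is approached, for all quantum channels, as
$\ve'/\ve\to0$.

\begin{theorem}\label{thm:main}
For all channels and all $0\le\ve'<\ve<1$, we have
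\begin{gather*}
M^\ve\ge c(\ve)K^\ve_\al\ ,\qquad M^\ve\ge K^\ve\ ,\\
M^\ve\ge2\big(\sqrt\ve-\sqrt{\ve'}\big)^2N^{\ve'}\ .
\end{gather*}
\end{theorem}

\begin{proof}
Take a packing whose tests are projections. Delete all $i$ with
$s_i\le\tau$, which does not decrease its value $v$.
Theorem~\ref{thm:A}, with $\rho_i=W_{x_i}$ and $\tau_i=\tau$, gives
$M^\ve\ge v$, because $s_i/\tau\ge1$.

For the other bounds let $\rho_i=T_iW_{x_i}T_i/s_i$, so that
$\Tr\rho_iT_i=1$. If the packing is aligned, then
$W_{x_i}\ge s_i\rho_i$. A list that is decodable for the targets
$\tau_i=\tau/s_i$ is then a code with maximal error at most $\ve$.
Theorems~\ref{thm:B} and~\ref{thm:A} give, respectively,
\[
M^\ve\ge2\sum_i\nu_i\frac{s_i-\tau}{s_i}\ge2v
\quad\text{and}\quad M^\ve\ge\frac v\tau\ .
\]

Without alignment, apply Theorem~\ref{thm:B} with
$1-\tau_i=g(1-s_i)$, where $g(u)=\max\{\sqrt\ve-\sqrt u,0\}^2$. Split
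$\sqrt{W_{x_m}}$ into $T_m\sqrt{W_{x_m}}$ and
$(\id-T_m)\sqrt{W_{x_m}}$. The triangle inequality gives
\[
\big\|\sqrt{\id-\Lambda_m}\sqrt{W_{x_m}}\big\|_2
\le\sqrt{1-\tau_m}+\sqrt{1-s_m}=\sqrt\ve\ .
\]
So $M^\ve\ge2\sum_i\nu_ig(1-s_i)$, and the deleted indices would
contribute $0$ to this sum. As $g$ is convex and non-increasing, a
packing of size $k$ and error at most $\ve'$ yields
$M^\ve\ge2kg(\ve')$.
\end{proof}

In terms of smooth entropies, we obtain the following sharpening of the
main theorem of~\cite{RWW}.

\begin{theorem}\label{thm:ent}
For all classical channels and all $\ve',\ve''\ge0$ with
$\delta=\ve-\ve'-\ve''>0$, we have
\[
C^\ve\ge\max_{P_X}\big(H_{\min}^{\ve'}(X)-H_{\max}^{\ve''}(X|Y)\big)
-\log\frac1{c(\ve)\delta}\ .
\]
If $\ve<1/2$, then also
\[
C^\ve\le\max_{P_X}\big(H_{\min}(X)-H_{\max}^{\ve}(X|Y)\big)\ .
\]
\end{theorem}

\begin{proof}
Fix $P_X$, and let $h=H_{\min}^{\ve'}(X)$ and
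$l=H_{\max}^{\ve''}(X|Y)$. There is a function
$0\le q(x)\le\min\{P_X(x),2^{-h}\}$ with sum at least $1-\ve'$. There
are also sets $\mathcal L_y$ of at most $2^l$ inputs with
$\Pr[X\in\mathcal L_Y]\ge1-\ve''$. Let $T_x$ be the indicator of
$\{y:x\in\mathcal L_y\}$. With the weights $\nu_x=2^{h-l}q(x)$, for
$q(x)>0$, these tests form an aligned packing. Since
$s_x-\tau\le\ve$, its value is at least
\[
2^{h-l}\Big(\sum_xP_X(x)(s_x-\tau)-\ve\ve'\Big)\ge2^{h-l}\delta\ .
\]
The lower bound now follows from Theorem~\ref{thm:main}.

If $\ve<1/2$, the inputs of a code are distinct. Let $X$ be uniform on
them. The event that maximum-likelihood decoding succeeds has
probability at least $1-\ve$, so $H^\ve_{\max}(X|Y)\le0$.
\end{proof}

If classical decoders must be \emph{deterministic}, the lower bounds
hold with $1$ in place of $c(\ve)$, which still improves
on~\eqref{rww}. To see this, take $\rho_i$ and $\tau_i$ as in the
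aligned case. Apply Lemma~\ref{lem:sel} to the pair function
of~\eqref{Q} with $b_i=\lambda_i(1-\tau_i)$, and decode $y$ to an $m$
that maximizes $\lambda_m\rho_m(y)$. Then $\lambda_m$ times the error
on $\rho_m$ is at most
\[
\sum_{n\ne m}\sum_y\sqrt{\lambda_m\rho_m(y)\lambda_n\rho_n(y)}
\le\sum_{n\ne m}Q_{mn}\le b_m\ .
\]

It remains to show that the constants cannot be improved. The blocks in
the first example below are of the kind used in~\cite{BF} for the
average error.

\begin{theorem}\label{thm:opt}
For every $\ve\in(0,1)$, the infimum of $M^\ve/K^\ve$ over all
classical channels is $c(\ve)$. Moreover, let $0\le\ve''<\ve<1/2$ and
$\delta=\ve-\ve''$. Then there are classical channels for which
$\log N^{\ve''}$ and
$\max_{P_X}(H_{\min}(X)-H^{\ve''}_{\max}(X|Y))$ both exceed $C^\ve$ by
at least $\log(1/(2\delta))-o(1)$.
\end{theorem}

\begin{proof}
Fix $0<\eta<\tau/2$, and first let $\ve<1/2$. Choose integers
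$2\le b\le r$ with $(b-1)/(r-1)>2\ve$ and $b/r\le2\ve+\eta$. The
channel has $n$ \emph{blocks} and $L$ \emph{groups}, with disjoint
alphabets apart from one erasure symbol, where
\[
L=\Big\lfloor\frac{\ve''nr}{b(\delta+\eta)}\Big\rfloor\ .
\]
A block has $r$ inputs, and its output is a uniformly random $b$-subset
of the block that contains the input. A group has $b$ inputs, and its
output is the name of the group with probability $\tau-\eta$ and the
erasure symbol otherwise.

Two output distributions of one block share a mass of at least
$(b-1)/(r-1)>2\ve$. So a code has at most one message per block. A
message sent through a group must be returned by the decoder with
probability at least $\eta$ upon an erasure. Hence
$M^\ve\le n+1/\eta$.

Now let $X$ be uniform on all inputs. Every output other than the
erasure names $b$ candidates for $X$, and an erasure has probability
$Lb(\ve+\eta)/(nr+Lb)\le\ve''$. So
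$H_{\min}(X)-H_{\max}^{\ve''}(X|Y)\ge\log k$, where
\[
k=\frac{nr}b+L\ge\frac n{2(\delta+\eta)}-1\ .
\]
The corresponding tests, with weights $1/b$, show $N^{\ve''}\ge k$ and
$K^\ve\ge\delta k$. Let $n\to\infty$ and then $\eta\to0$.

For $\ve\ge1/2$, take the erasure channel that delivers each of its $n$
inputs with probability $2\tau-2\eta$. Then $K^\ve\ge n(\tau-2\eta)$.
At most one message per input gets a success probability above
$\tau-\eta$ from the unerased symbol. Every other message must be
returned with probability at least $\eta$ upon an erasure. Again
$M^\ve\le n+1/\eta$, and the same limits give the ratio $1/\tau$.

The matching lower bound on $M^\ve/K^\ve$ is Theorem~\ref{thm:main}.
\end{proof}

\section{Shared Randomness and Entanglement}

Let $\ps(\ell)$ be the best average success probability of a code with
$\ell$ messages. If the parties share a random permutation of the
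messages, every message succeeds with this probability. We bound
$\ps(\ell)$ by replacing random operators, one at a time, by coin
tosses, as in Lindeberg's method.

\begin{lemma}\label{lem:rep}
Let $P$ be a random projection with $\E P\le p\id$, where $0<p\le1$.
Let $b$ be a random operator with $Pb=b$, and let $\Sigma=\E b/p$. Then,
for all $G\ge0$,
\[
\E\Tr\sqrt{G+b^*b}\ge p\Tr\sqrt{G+\Sigma^*\Sigma}+(1-p)\Tr\sqrt G\ .
\]
\end{lemma}

\begin{proof}
Let $g=\sqrt G$. By trace-norm duality,
\[
\Tr\sqrt{G+\Sigma^*\Sigma}=\max_{U^*U+Z^*Z\le\id}\re\Tr[U^*g+Z^*\Sigma]\ .
\]
Fix a maximizer $(U,Z)$, and put $X=Zg$, $G_0=G-X^*X\ge0$, and
$P^\perp=\id-P$. Use the same formula with $b$ in place of $\Sigma$,
and insert the pair $(V\sqrt{\id-Z^*PZ},\,PZ)$ with the best unitary
$V$. This gives
\[
\Tr\sqrt{G+b^*b}\ge\Tr\sqrt{G_0+X^*P^\perp X}+\re\Tr Z^*b\ .
\]
For $z>0$, let $Y=X(z+G_0)^{-1}X^*$. By Jensen's inequality in an
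eigenbasis of $P^\perp YP^\perp$ on the range of $P^\perp$,
\begin{align*}
\ln\frac{\det(z+G_0+X^*P^\perp X)}{\det(z+G_0)}
&=\ln\det(\id+P^\perp YP^\perp)\\
&\ge\Tr[P^\perp\ln(\id+Y)]\ .
\end{align*}
The expectation of the last term is at least
\[
(1-p)\ln\det(\id+Y)=(1-p)\ln\frac{\det(z+G)}{\det(z+G_0)}\ .
\]
We integrate over $z$, using
$2\pi\sqrt a=\int_0^\infty\ln(1+a/z)z^{-1/2}dz$, and get
\[
\E\Tr\sqrt{G_0+X^*P^\perp X}\ge(1-p)\Tr\sqrt G+p\Tr\sqrt{G_0}\ .
\]
Finally, $\Tr\sqrt{G_0}\ge\Tr\sqrt{gU^*Ug}\ge\re\Tr U^*g$ and
$\E\Tr Z^*b=p\Tr Z^*\Sigma$.
\end{proof}

The decoder in the next proof is a quadratically weighted measurement,
as studied in~\cite{Tys}.

\begin{theorem}\label{thm:avg}
Suppose that a channel has a packing of size $k\ge1$ and error $1-s$.
Let $\xi$ be binomial with parameters $\ell$ and $1/k$. Then
\begin{equation}\label{avg}
\ps(\ell)\ge\Big(\frac{\E\sqrt\xi}{\E\,\xi}\Big)^2s\ .
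\end{equation}
For $\ell\le k$, the factor in front of $s$ exceeds $0.597$.
\end{theorem}

\begin{proof}
Let the tests be projections. Draw $\ell$ indices independently with
probabilities $\nu_i/k$, and put $b_m=T_mW_{x_m}$ and
$\Sigma=k\,\E b_1$. Let $\Gamma=\Tr\sqrt{\sum_mb_m^*b_m}$. Applying
Lemma~\ref{lem:rep} with $p=1/k$ to each summand in turn gives
\[
\E\,\Gamma\ge\E\sqrt\xi\ \|\Sigma\|_1\ge ks\,\E\sqrt\xi\ .
\]
For each choice of the indices, there are operators $E_m$ with
$\sum_mE_m^*E_m\le\id$ and $\Gamma=\re\sum_m\Tr E_m^*T_mW_{x_m}$. The
$E_m^*E_m$ form a decoder, so Cauchy--Schwarz gives
$\Gamma^2\le\ell\,\ps(\ell)\sum_m\Tr T_mW_{x_m}$. Hence
$(\E\,\Gamma)^2\le\ell^2s\,\ps(\ell)$, which proves~\eqref{avg}.

We have $\E\sqrt\xi/\E\,\xi=\E(1+\xi')^{-1/2}$, where $\xi'$ is
binomial with parameters $\ell-1$ and $1/k$. This is non-decreasing in
$k$, so for the last claim we may take $k=\ell$. A binomial variable is
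below the Poisson variable of the same mean in the convex order.
Therefore $\E\sqrt\xi\ge e^{-1}\sum_{n\ge1}\sqrt n/n!>0.773$.
\end{proof}

As every code is a packing, the best $s$ for $k=\ell$ is an upper bound
on $\ps(\ell)$. The meta-converse thus determines $\ps(\ell)$ up to the
factor $0.597$. The same is true with shared entanglement, where the
meta-converse of Matthews and Wehner~\cite{MW} is the best $s$ for
$k=\ell$ in the following theorem. The proof uses the flattening
technique of Anshu and Jain~\cite{AJ}, which is based on embezzling
states~\cite{vDH}.

\begin{theorem}
Let $\mathcal N$ be a quantum channel from $A$ to $B$, let $\psi_{AR}$
be a pure state, and let $T$ be a test on $RB$ with
$\Tr_R[\psi_RT]\le\id/k$, where $k\ge1$. Put
$s=\Tr[T\,\mathcal N(\psi_{AR})]$. Then the supremum of the success
probabilities of entanglement-assisted codes with $\ell$ messages is at
least the right-hand side of~\eqref{avg}.
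\end{theorem}

\begin{proof}
Write $|\psi\rangle=\sum_i\sqrt{r_i}\,|ii\rangle$. Changing $k$ and $s$
arbitrarily little, we may assume $r_i=n_i/n$ with positive integers
$n_i$. The parties share a maximally entangled state of rank $n$, with
basis vectors $|i,a\rangle$ for $1\le a\le n_i$. They also share
$|\mu\rangle=\sum_{j\le L}(h_Lj)^{-1/2}|jj\rangle$, where
$h_L=\sum_{j\le L}1/j$. Define the isometry
\[
V|i,a\rangle|j\rangle=|i\rangle|n_i(j-1)+a\rangle\ .
\]
Applied on both sides, it produces
$\sum_i\sqrt{r_i}\,|ii\rangle|\mu_i\rangle$, where $\mu_i$ has the
coefficients $(h_Ln_i\lceil j/n_i\rceil)^{-1/2}$ for $j\le n_iL$. As
$\langle\mu|\mu_i\rangle\ge h_L^{-1}\sum_{j\le L}1/(j+n)$, this state
approaches $|\psi\rangle|\mu\rangle$ for $L\to\infty$.

The sender applies one of the $n^2$ Weyl unitaries $U$ to her half of
the maximally entangled state, then applies $V$, and sends the first
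register through $\mathcal N$. This defines a channel from $U$ to all
systems of the receiver. The tests
$T_U=U^{\mathsf T}V^*(T\otimes\id)V\bar U$ succeed with a common
probability that tends to $s$. Their average is the normalized partial
trace of $V^*(T\otimes\id)V$ over the register $(i,a)$, tensored with
the identity on that register. It equals
$\id\otimes\sum_ir_i\langle i|T|i\rangle\le\id/k$. So the $T_U$, with
weights $k/n^2$, form a packing of size $k$, and Theorem~\ref{thm:avg}
applies.
\end{proof}

\section{Conclusions}

For classical channels, the best constant in the bound
$M^\ve\ge c\,K^\ve$ is $c=\max\{2,1/(1-\ve)\}$ for every $\ve$. For
$\ve<1/2$, this fixes the exact correction term in the smooth-entropy
lower bound on the single-serving capacity.

For general quantum channels we have not closed the gap. The best
constant lies between $1$ and $c(\ve)$, and we leave open whether
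$K^\ve_\al$ can be replaced by $K^\ve$ in the first inequality of
Theorem~\ref{thm:main}. Likewise, the best factor for the average
success probability without entanglement lies between $0.597$ and the
classical value $1-1/e\approx0.632$.

\begin{thebibliography}{99}

\bibitem{RWW} R.~Renner, S.~Wolf, and J.~Wullschleger, ``The
single-serving channel capacity,'' in \emph{Proc. ISIT}, 2006.

\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel
coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf.
Theory}, vol.~56, 2010.

\bibitem{RW} R.~Renner and S.~Wolf, ``Simple and tight bounds for
information reconciliation and privacy amplification,'' in
\emph{Proc. ASIACRYPT}, 2005.

\bibitem{Mat} W.~Matthews, ``A linear program for the finite block
length converse of Polyanskiy--Poor--Verd\'u via nonsignaling codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{WR} L.~Wang and R.~Renner, ``One-shot classical-quantum
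capacity and hypothesis testing,'' \emph{Phys. Rev. Lett.}, vol.~108,
2012.

\bibitem{MW} W.~Matthews and S.~Wehner, ``Finite blocklength converse
bounds for quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60,
2014.

\bibitem{BF} S.~Barman and O.~Fawzi, ``Algorithmic aspects of optimal
channel coding,'' arXiv:1508.04095.

\bibitem{Fei} A.~Feinstein, ``A new basic theorem of information
theory,'' \emph{IRE Trans. Inf. Theory}, vol.~4, 1954.

\bibitem{BG} S.~Beigi and A.~Gohari, ``Quantum achievability proof via
collision relative entropy,'' \emph{IEEE Trans. Inf. Theory}, vol.~60,
2014.

\bibitem{Cheng} H.-C. Cheng, ``Simple and tighter derivation of
achievability for classical communication over quantum channels,''
arXiv:2208.02132.

\bibitem{FSS} O.~Fawzi, J.~Seif, and D.~Szil\'agyi, ``Approximation
algorithms for classical-quantum channel coding,'' in
\emph{Proc. ISIT}, 2019, pp.~2569--2573.

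\bibitem{OB} A.~Oufkir and M.~Berta, ``Quantum channel coding:
Approximation algorithms and strong converse exponents,''
\emph{Quantum}, vol.~9, 1877, 2025.

\bibitem{BT} S.~Beigi and M.~Tomamichel, ``Lower bounds on error
exponents via a new quantum decoder,'' arXiv:2310.09014.

\bibitem{CL} H.-C. Cheng and P.-C. Liu, ``Error exponents for quantum
packing problems via an operator layer cake theorem,''
arXiv:2507.06232.

\bibitem{NS} M.~Nussbaum and A.~Szko{\l}a, ``The Chernoff lower bound
for symmetric quantum hypothesis testing,'' \emph{Ann. Statist.},
vol.~37, 2009.

\bibitem{CHR} H.-C. Cheng, C.~Hirche, and C.~Rouz\'e, ``Sample
complexity of locally differentially private quantum hypothesis
testing,'' arXiv:2406.18658.

\bibitem{Bha} R.~Bhatia, \emph{Matrix Analysis}. Springer, 1997, ch.~V.

\bibitem{Top} F.~Tops{\o}e, ``Bounds for entropy and divergence for
distributions over a two-element set,'' \emph{J. Inequal. Pure Appl.
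Math.}, vol.~2, 2001.

\bibitem{Lov} L.~Lov\'asz, ``On decomposition of graphs,''
\emph{Studia Sci. Math. Hungar.}, vol.~1, 1966.

\bibitem{Zan} J.~Zander, ``Performance of optimum transmitter power
control in cellular radio systems,'' \emph{IEEE Trans. Veh. Technol.},
vol.~41, 1992.

\bibitem{Tys} J.~Tyson, ``Two-sided estimates of minimum-error
distinguishability of mixed quantum states via generalized
Holevo--Curlander bounds,'' \emph{J. Math. Phys.}, vol.~50, 2009.

\bibitem{AJ} A.~Anshu and R.~Jain, ``Efficient methods for one-shot
quantum communication,'' \emph{npj Quantum Inf.}, vol.~8, 2022.

\bibitem{vDH} W.~van Dam and P.~Hayden, ``Universal entanglement
transformations without communication,'' \emph{Phys. Rev. A}, vol.~67,
2003.

\end{thebibliography}

\end{document}
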